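\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Al}{A_{\rm loc}}
\newcommand{\Aq}{A_{\rm ql}}
\newcommand{\Am}{A_{\rm mode}}
\begin{document}

\title{\Large\bf On the equivalence among all quadratic\\ theories of one chiral boson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the quadratic Lagrangians with constant coefficients that describe one chiral boson, allowing any finite number of fields and derivatives. Each one with the Floreanini--Jackiw (FJ) spectrum becomes, after a field redefinition local in time, the FJ Lagrangian (up to sign) plus auxiliary and pure-gauge fields. If the kinetic matrix has the FJ determinant, the redefinition can be made local in space too, zero modes included, by adding at most one auxiliary field. We also classify the theories that need this extra field. They form families with arbitrarily many parameters.
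\end{abstract}

\noindent PACS: 03.70.+k, 11.10.Ef, 11.10.Kk

\section{Introduction}

A chiral boson is a scalar field in two dimensions whose excitations all travel in one direction, so that $\dot\phi=\phi'$.\footnote{We write $\dot\phi=\partial_t\phi$ and $\phi'=\partial_x\phi$. Fields are real and commuting, and Lagrangians are taken modulo total derivatives.} Many Lagrangians have been proposed for it. The simplest is that of Floreanini and Jackiw (FJ)~\cite{FJ},
\begin{equation}
{\cal L}_1=\dot\phi\phi'-\phi'^2\,.
\end{equation}

Srivastava~\cite{Sr} imposed the chiral condition with a multiplier,
\begin{equation}
{\cal L}_2=\tfrac12\bigl(\dot\phi^2-\phi'^2\bigr)+\lambda\bigl(\dot\phi-\phi'\bigr)\,.
\end{equation}
This theory has two chiral modes and an indefinite energy, so it differs from the FJ theory~\cite{crit}. Its improved version is
\begin{equation}
{\cal L}_3={\cal L}_2+\tfrac12\lambda^2\,.
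\end{equation}
Amorim and Barcelos-Neto~\cite{AB} quantized ${\cal L}_3$ by Dirac's method, fixing the gauge at zero spatial momentum, and found the FJ spectrum. Their result is our starting point.

There are also the formulations of Siegel, of McClain, Wu and Yu, of Pasti, Sorokin and Tonin, and of Sen~\cite{others}. They have been compared by duality and Hamiltonian methods~\cite{comp}, and several have been derived from Chern--Simons theory~\cite{CS}. These works relate particular Lagrangians to one another. We know of no result that determines all the Lagrangians of one chiral boson.

Our purpose is to do so for quadratic Lagrangians with constant coefficients and finitely many fields and derivatives. The shift $\lambda=\chi-\dot\phi+\phi'$ turns ${\cal L}_3$ into ${\cal L}_1+\frac12\chi^2$, which suggests the normal form
\begin{equation}
{\cal L}_0=\sigma{\cal L}_1+\frac12\sum_{i=1}^{p}\chi_i^2-\frac12\sum_{i=p+1}^{p+q}\chi_i^2\,,\qquad\sigma=\pm1\,.
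\label{L0}
\end{equation}
In general, however, no field can be eliminated by its own equation of motion, and one has to prove that a suitable change of variables exists.

Sec.~2 fixes the notation and Sec.~3 contains the main algebraic argument. In Sec.~4 we show that a theory, with or without gauge symmetries, has the FJ spectrum if and only if it can be brought to the form (\ref{L0}) by a redefinition that is local in time and regular at every nonzero momentum (Theorem~1). In Sec.~5 we show that strictly local equivalence, with at most one auxiliary field added, is decided by a single determinant (Theorem~2). We then classify the theories for which that field is needed (Theorem~3).

To close this introduction we credit the algebraic ideas involved. Our problem concerns the congruence of polynomial matrices. The one-variable theory is due to Harder and to Djokovi\'c~\cite{Lam,Dj}. In several variables, Karoubi showed that a symmetric matrix of nonzero constant determinant becomes congruent to a constant one after adding enough constant blocks (see~\cite{Lam}). Ojanguren~\cite{Oj} showed that nothing need be added in the isotropic case, and Parimala~\cite{Pa} found definite matrices for which something must be. Theorems~2 and~3 follow this pattern. They are not instances of those results, because integration by parts acts on our variables and our determinant vanishes on two crossing lines. The proof combines Seshadri's method~\cite{Se} with Kneser's neighbouring lattices and Eichler's transformations~\cite{Kn}.

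\section{Kinetic matrices and spectra of chiral-boson theories}

Let
\begin{equation}
a=\partial_x\,,\qquad b=\partial_t-\partial_x\,,\qquad D=-2ab\,.
\end{equation}
Integration by parts gives the involution $f^*(a,b)=f(-a,-b)$. For matrices we put $K^\dagger=(K^*)^T$. A quadratic Lagrangian for $N$ fields is
\begin{equation}
{\cal L}=\tfrac12\,\Phi^TK\Phi\,,\qquad K^\dagger=K\,,
\end{equation}
where the kinetic matrix $K$ has entries in $\R[a,b]$. Matrices with $K^\dagger=K$ will be called Hermitian. The kinetic matrix of ${\cal L}_1$ is $D$, and that of (\ref{L0}) is
\begin{equation}
K_0=(\sigma D)\oplus I_{p,q}\,,
\end{equation}
where $I_{p,q}$ is diagonal with $p$ entries $1$ and $q$ entries $-1$. For ${\cal L}_2+\frac12\alpha\lambda^2$ we have
\begin{equation}
K=\begin{pmatrix}-b(2a+b)&-b\\ b&\alpha\end{pmatrix},\qquad \det K=\alpha D+(1-\alpha)\,b^2\,.
\label{Kalpha}
\end{equation}

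A redefinition $\Phi=S\Psi$ replaces $K$ by $S^\dagger KS$. Two matrices related in this way are \emph{congruent over} a ring if both $S$ and $S^{-1}$ have entries in that ring. We use rings $A[b]$, where $A$ is a subring of the field $F=\R(a)$, so all our redefinitions are local in time. There are three choices of interest.
\begin{itemize}
\item \emph{Local} redefinitions: $\Al=\R[a]$.
\item \emph{Quasi-local} redefinitions: $\Aq$ consists of the rational functions with no pole at $a=ik$ for real $k$. These act as differential operators plus convolutions in $x$ with exponentially decreasing kernels.
\item \emph{Modewise} redefinitions: $\Am$ consists of the rational functions with no pole at $a=ik$ for real $k\ne0$. This class is appropriate when the modes with $k=0$ are removed, as they are by the gauge fixing of~\cite{AB}.
\end{itemize}
The primes $\pi$ of $\R[a]$ are of three types:
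\begin{equation}
\text{I: }\ \pi=a^2+k^2\ \ (k>0)\,,\qquad \text{II: }\ \pi=a\,,\qquad \text{III: all others}.
\end{equation}
For types I and II we have $\pi^*=\pm\pi$. For type III, $\pi$ and $\pi^*$ are coprime. The three rings are principal ideal domains. The primes of $\Aq$ are those of types I and II, and the primes of $\Am$ are those of type I.

Let us now define the spectrum. On fields proportional to $e^{ikx}$, the equations of motion are ordinary differential equations with the matrix $K(ik,b)$ over $\C[b]$. Let $r$ be its rank and $\Delta_k(b)$ the greatest common divisor of its $r\times r$ minors. By the Smith normal form, the solutions contain $N-r$ arbitrary functions of time, which are pure gauge. The remaining solutions form a space of dimension $\deg\Delta_k$, with frequencies given by the roots of $\Delta_k$. We say that $K$ \emph{has the FJ spectrum} if
\begin{equation}
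r\ \text{is the same for all real }k\neq0\,,\quad\text{and}\quad \Delta_k(b)=b\ \text{ for these }k\,.
\label{spec}
\end{equation}
Thus the only physical mode at each $k\ne0$ is $e^{ik(x+t)}$. In (\ref{Kalpha}) this happens only for $\alpha=1$. Further examples are ${\cal L}_1$ with $\phi$ replaced by $\partial_x^m\phi$, and the gauge theory obtained from ${\cal L}_1$ by replacing $\phi$ with the field strength of a vector potential.

The numbers $\sigma,p,q$ are invariant under congruence over $F[b]$ and can be read from any matrix $K$ congruent to $K_0\oplus0$. Indeed, $K(ik,i\nu)$ is an ordinary Hermitian matrix for real $k,\nu$, and $D(ik,i\nu)=2k\nu$. Hence, for all but finitely many $k>0$, the matrix $K(ik,0)$ has $p$ positive and $q$ negative eigenvalues, and the number of positive eigenvalues changes by $\sigma$ as $\nu$ increases through zero.

We shall quote two facts about $B=A[b]$, with $A$ any of our three rings.
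\begin{itemize}
\item[(F1)] Finitely generated projective $B$-modules are free~\cite{Se}. As $B$ is regular of dimension two, finitely generated reflexive modules are projective, and so they are free too.
\item[(F2)] Let $P$ be a finitely generated torsion-free $B$-module. Its double dual is reflexive and is the intersection of the localizations of $P$ at the primes of height one. If finitely many of these localizations are replaced by arbitrary finitely generated local modules spanning the same vector space, the intersection is again finitely generated and reflexive. In both cases its localizations are the given ones~\cite{Bo}.
\end{itemize}

\section{Reduction of the kinetic matrix}

In this section $A$ is one of the three rings, $B=A[b]$, and $K$ is an $N\times N$ Hermitian matrix over $B$ with
\begin{equation}
\det K=c\,D\,,\qquad c\ \text{a unit of }A\,.
\label{det}
\end{equation}
We first bring $K$ to the form $K_0$ over $F[b]$ (Steps 1--3). We then remove the unwanted poles of the redefinition one at a time (Steps 4--7).

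A Hermitian matrix $H$ defines the form $h(v,w)=v^\dagger Hw$. We call $h(v,v)$ the norm of $v$. The form is \emph{anisotropic} if only $v=0$ has zero norm. A vector is \emph{primitive} if its entries generate the unit ideal. The degree of a rational function is that of its numerator minus that of its denominator.

\medskip\noindent\emph{Step 1. One variable.} Let $E[z]$ be $F[b]$ or $\R[a]$. Let $H$ be an $n\times n$ Hermitian matrix over $E[z]$ whose determinant is nonzero and has degree $\delta\le1$ in $z$. We show that $H$ is congruent to a diagonal matrix with at most one entry outside $E$. It suffices to find, for $n\ge2$, a vector whose norm is a nonzero element of $E$. Such a vector splits off orthogonally, and we can iterate.

Suppose first that some $v\neq0$ has zero norm. We may take $v$ primitive, and use it as the first basis vector. If $d$ is the greatest common divisor of the first row, then $d^*d$ divides the determinant. So $d$ has degree zero, and there is a $w$ with $h(v,w)=1$. The vector $w+\frac12\bigl(1-h(w,w)\bigr)v$ has norm $1$.

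If $h$ is anisotropic, let $\mu$ be the least degree of the norm of a nonzero vector. We recall the proof of Hermite's inequality $\mu\le\delta/n$, which holds for any $\delta$ and for forms with values in $E(z)$. It is clear for $n=1$. For $n>1$, a vector $v$ attaining $\mu$ is primitive. Projecting the module orthogonally to $v$ gives a module of rank $n-1$ whose determinant has degree $\delta-\mu$. By induction it contains a vector $w\ne0$ whose norm has degree at most $(\delta-\mu)/(n-1)$. This vector has a preimage $w+\theta v$ with $\deg\theta<0$. The norm of the preimage is $h(w,w)+\theta^*\theta\,h(v,v)$ and has degree at least $\mu$. Hence $\deg h(w,w)\ge\mu$, which gives the inequality. In our case it forces $\mu=0$, as required.

\medskip\noindent\emph{Step 2. Matrices independent of $b$.} We show that a Hermitian matrix $C$ which is invertible over $\Am$ is congruent over $F$ to some $I_{p,q}$.

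Multiplying by $d^*d$, with $d$ a common denominator, we may suppose that $C$ is polynomial and that $\det C$ has no factor of type I. Let a prime $\pi$ divide $\det C$. By the Smith normal form there is a basis of the polynomial module in which the first column is divisible by $\pi$. The first row is then divisible by $\pi^*$. The entry $C_{11}$ is divisible by $\pi^*\pi$: for type III because the two primes are coprime, and for $\pi=a$ because $C_{11}$ is even. Dividing the first basis vector by $\pi$ therefore keeps $C$ polynomial and divides its determinant by $\pi^*\pi$. After finitely many such moves the determinant is constant, and Step 1 over $\R[a]$ finishes the argument.

\medskip\noindent\emph{Step 3. The normal form over $F[b]$.} By Step 1 and (\ref{det}), $K$ is congruent over $F[b]$ to $(\gamma D)\oplus C$, where $\gamma\in F$ and $C$ is invertible over $F$. Setting $b=0$, we see that $C$ is the form induced by $K(a,0)$ on the quotient by its kernel.

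Over the principal ideal domain $\Am$ this kernel is a direct summand, so $K(a,0)$ is congruent there to $0\oplus C_1$. For real $k\ne0$ the matrix $K(ik,0)$ has rank $N-1$, because $\det K(ik,b)$ has a simple zero at $b=0$. Thus $C_1$ is invertible over $\Am$, and by Step 2 we may take $C=I_{p,q}$. Comparing determinants now gives $\gamma=\pm c\,s^*s$ with $s\in F$. Step 2, applied to the $1\times1$ matrix $\pm c$, lets us take $\gamma=\sigma=\pm1$. We have obtained
\begin{equation}
K=S^\dagger K_0S\,,\qquad S\in GL_N(F[b])\,.
\label{generic}
\end{equation}

\medskip\noindent\emph{Step 4. Lattices.} From now on $h$ is the form defined by $K_0$ on $\R(a,b)^N$. A \emph{lattice} is the $B$-span of a basis of $F[b]^N$. It is \emph{standard} if it has a basis with Gram matrix $K_0$. In such a basis, $e_0$ denotes the vector of norm $\sigma D$. The lattice $B^N$ is standard, and $M=SB^N$ has Gram matrix $K$. We want to show that $M$ is standard.

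For a prime $\pi$ of $A$, let $O_\pi\subset\R(a,b)$ be the ring of fractions with denominator prime to $\pi$. It is a discrete valuation ring. For a lattice $L$ put $L_\pi=O_\pi L$. By Gauss's lemma, $L$ is the intersection of $F[b]^N$ with all the $L_\pi$. Define
\begin{equation}
d(L)=\sum_\pi {\rm length}\,\bigl(M_\pi/(L_\pi\cap M_\pi)\bigr)\,.
\label{dist}
\end{equation}
This is finite, since two lattices differ at finitely many primes. If $L$ is standard and $d(L)=0$, then $M\subset L$. The two Gram determinants differ by a unit, so in fact $M=L$. It is therefore enough to replace any standard $L$ with $d(L)>0$ by a standard $L'$ with $d(L')<d(L)$.

Choose $\pi$ with $M_\pi\not\subset L_\pi$, and let $n\ge1$ be minimal with $\pi^nM_\pi\subset L_\pi$. After clearing a denominator prime to $\pi$, we get a vector
\begin{equation}
u\in L\cap\pi^nM_\pi\,,\qquad u\notin\pi L\,.
\label{u}
\end{equation}
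Then $\pi^{-1}u$ lies in $M_\pi$ but not in $L_\pi$. We shall construct $L'$ so that $L'_\pi$ contains it.

\medskip\noindent\emph{Step 5. A Euclidean algorithm.} Let $W$ be a free $B$-module with a sesquilinear form $g$ such that $g(v,w)^*=\epsilon\,g(w,v)$, where $\epsilon=\pm1$. A \emph{hyperbolic plane} has a basis $e,f$ with $g(e,e)=g(f,f)=0$ and $g(e,f)=1$. Suppose that $W$ is the orthogonal sum of such a plane and a module $W'$, and write $v=\xi f+\eta e+w$. Then
\begin{equation}
g(v,v)=\epsilon\,\xi^*\eta+\xi\eta^*+g(w,w)\,.
\label{norm}
\end{equation}
One isometry of $W$ is the exchange $e\mapsto f$, $f\mapsto\epsilon e$. Others are the Eichler transformations
\begin{equation}
(\xi,\eta,w)\mapsto\bigl(\xi,\ \eta+\beta\xi-\epsilon\,g(m,w),\ w+\xi m\bigr)\,,\qquad \epsilon\beta+\beta^*=-g(m,m)\,,
\label{Eich}
\end{equation}
with $m\in W'$ and $\beta\in B$. For any $m$ one may take $\beta=-\frac12\epsilon\,g(m,m)$.

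Let $\pi$ be of type I or II. Then $B/\pi B$ is $\C[b]$ or $\R[b]$, with an involution that preserves degrees. Assume that $W$ is an orthogonal sum of one or more hyperbolic planes and a free module $W_0$, possibly zero. Assume also that, modulo $\pi$, the form on $W_0$ is anisotropic and its Gram matrix has entries of degree at most one. We prove the following.

\begin{itemize}
\item[(E)] If $g(v,v)\equiv0$ modulo $\pi$, some isometry of $W$ carries $v$ to a multiple of $e$ modulo $\pi W$.
\end{itemize}

Work modulo $\pi$ and suppose $\xi\ne0$. By (\ref{Eich}) and division with remainder, we can give all components of $w$ a degree smaller than that of $\xi$. Then $\deg g(w,w)<2\deg\xi$. Put $\theta=\eta/\xi$. By (\ref{norm}), $\epsilon\theta+\theta^*$ has negative degree, so the polynomial part $\theta_0$ of $\theta$ obeys $\epsilon\theta_0+\theta_0^*=0$. If $\beta_1\in B$ is a lift of $-\theta_0$, so is $\beta=\frac12(\beta_1-\epsilon\beta_1^*)$, and $\epsilon\beta+\beta^*=0$. Applying (\ref{Eich}) with this $\beta$ and $m=0$ gives $\deg\eta<\deg\xi$. The exchange now lowers the degree of $\xi$.

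Repeating this, we reach $\xi=0$, and then $g(w,w)=0$. If there is only one plane, $w=0$ and we are done. Otherwise, by induction on the number of planes, we may suppose $w=\eta'e'$, where $e',f'$ span another plane. The maps $e\mapsto e+\gamma e'$, $f'\mapsto f'-\gamma^*f$, with the other basis vectors fixed, are isometries. So is the interchange of the two planes. Together they perform the ordinary Euclidean algorithm on $(\eta,\eta')$, which proves (E).

\medskip\noindent\emph{Step 6. Primes of types I and II.} Here $\pi^*=\epsilon\pi$, and (\ref{u}) implies
\begin{equation}
h(u,u)\in\pi^2B\,,\qquad h(u,M_\pi)\subset\pi O_\pi\,.
\label{iso}
\end{equation}
Write $I_{p,q}$ as a sum of $\min(p,q)$ hyperbolic planes and a definite part.

For $\pi=a^2+k^2$, the sum of $(\sigma D)$ and the definite part is anisotropic modulo $\pi$. Indeed, at $a=ik$ and $b=i\nu$ the norm is $2\sigma k\nu|w_0|^2\pm\sum_i|w_i|^2$, and on a half-line of values of $\nu$ all terms have the same sign. Since $u$ is nonzero and has zero norm modulo $\pi$, we must have $pq\ne0$. We can then apply (E) to $u$ in $L$, with the form $h$.

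For $\pi=a$, write $u=u_0e_0+u'$, with $u'$ in the summand $I_{p,q}$. If $a$ divided $u'$, it would not divide $u_0$, and $h(u,u)\equiv\sigma Du_0^*u_0\not\equiv0$ modulo $a^2$. This contradicts (\ref{iso}). So $u'$ is nonzero and has zero norm modulo $a$. The definite part is anisotropic modulo $a$, as one sees at $b=i\nu$. Again $pq\ne0$, and we apply (E) to $u'$ in the summand $I_{p,q}$.

In both cases, after a change of standard basis in $L$,
\begin{equation}
u\equiv\eta e+u_0e_0\pmod{\pi L}\,,\qquad\eta\not\equiv0\,,
\end{equation}
where $u_0=0$ for type I. Let $L^-$ be obtained from $L$ by replacing the basis vector $f$ with $\pi f$. Then
\begin{equation}
L^-_\pi=\{v\in L_\pi:\ h(u,v)\in\pi O_\pi\}\ \supset\ L_\pi\cap M_\pi\,.
\label{Lminus}
\end{equation}

Let $W$ be spanned by $e,\pi f$ for type I, and by $e,\pi f,e_0$ for type II. We have $L^-=W\oplus W^\perp$ and $u=u_W+\pi z$, with $u_W\in W$, $u_W\notin\pi W$ and $z\in W^\perp$. Give $W$ the form $g=h/\pi$, which satisfies $g(v,w)^*=\epsilon\,g(w,v)$. For this form $e,\pi f$ span a hyperbolic plane. For type II the remaining summand has $g(e_0,e_0)=-2\sigma b$, which is anisotropic modulo $a$. Moreover $g(u_W,u_W)\in\pi B$ by (\ref{iso}).

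So (E), followed by the exchange, gives an isometry $\tau$ of $W$ with
\begin{equation}
\tau u_W\equiv\zeta\,\pi f\pmod{\pi W}\,,\qquad\zeta\notin\pi B\,.
\end{equation}
Extend $\tau$ by the identity on $W^\perp$, and then linearly to the whole space. The lattice $L'=\tau^{-1}L$ is standard. Since $\tau$ preserves $L^-$, the lattice $L'$ agrees with $L$ at every prime other than $\pi$. Since $L=L^-+Bf$, we have
\begin{equation}
L'_\pi=L^-_\pi+O_\pi\,\pi^{-1}u\,.
\end{equation}
By (\ref{Lminus}), $L'_\pi\cap M_\pi$ strictly contains $L_\pi\cap M_\pi$. Hence $d(L')<d(L)$.

This step made no assumption on $p$ and $q$. When $pq=0$ it shows that the vector (\ref{u}) cannot exist, so $M_\pi\subset L_\pi$. Comparing determinants, we obtain
\begin{equation}
M_\pi=O_\pi^N\qquad\text{if }pq=0\text{ and }\pi\text{ is of type I or II}.
\label{rigid}
\end{equation}

\medskip\noindent\emph{Step 7. Primes of type III.} These occur only for $A=\Al$, and here we \emph{assume} $pq\ne0$. Choose a hyperbolic plane in $I_{p,q}$ and write $u=\xi f+\eta e+w$. Let $w_0$ be the component of $w$ along $e_0$, and $w_i$ $(i\ge1)$ its components in $I_{p-1,q-1}$.

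As $\pi$ and $\pi^*$ are coprime in $\R[a]$, the residues of $m$ and $m^*$ modulo $\pi$ can be chosen independently in (\ref{Eich}). For $m=0$, the residue of $\beta=\beta_1-\beta_1^*$ is arbitrary for the same reason. So, modulo $\pi$, isometries of $L$ induce the exchange $\xi\leftrightarrow\eta$ and each of the operations
\begin{equation}
w_j\to w_j+\gamma\xi\,,\quad \eta\to\eta+\gamma\xi\,,\quad\eta\to\eta+\gamma w_i\,,\quad\eta\to\eta+\gamma b\,w_0\,,
\end{equation}
where $j\ge0$, $i\ge1$ and $\gamma\in B/\pi B$ is arbitrary. We have used that $a$ is invertible modulo $\pi$.

The Euclidean algorithm now makes $\eta$ and all $w_i$ with $i\ge1$ vanish. Suppose that $\xi$ and $w_0$ are both nonzero. If $\deg w_0\ge\deg\xi$, we reduce $w_0$ modulo $\xi$. Otherwise we reduce $\xi$ modulo $bw_0$. The sum of the degrees falls each time, so we end with $u$ congruent to a nonzero multiple of $f$ or of $e_0$.

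Define $L'$ in these two cases by the respective replacements
\begin{equation}
(e,f)\to(\pi^*e,\ \pi^{-1}f)\,,\qquad\quad e_0\to(\pi^*/\pi)\,e_0\,.
\end{equation}
Neither changes the Gram matrix, so $L'$ is standard. It differs from $L$ only at $\pi$ and $\pi^*$, where
\begin{equation}
L'_\pi=L_\pi+O_\pi\pi^{-1}u\,,\qquad L'_{\pi^*}=\{v\in L_{\pi^*}:\ h(u,v)\in\pi^*O_{\pi^*}\}\,.
\end{equation}
The term of $\pi$ in (\ref{dist}) decreases. Every $v\in M_{\pi^*}$ satisfies $h(u,v)\in\pi^*O_{\pi^*}$, because $u\in\pi M_\pi$. So the term of $\pi^*$ does not increase, and again $d(L')<d(L)$.

\medskip
The induction is complete, and we have proved the following.

\medskip\noindent{\bf Proposition.} \emph{A Hermitian matrix over $A[b]$ satisfying (\ref{det}) is congruent over $F[b]$ to a unique $K_0$. It is congruent to $K_0$ over $A[b]$ if $A=\Am$, if $A=\Aq$, or if $A=\Al$ and $pq\ne0$.}

\section{Theories with the FJ spectrum}

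We now let $K$ be any kinetic matrix satisfying (\ref{spec}), and put $B=\Am[b]$. The rank of $K$ over $\R(a,b)$ is $r$, since this rank is attained at all but finitely many $k$. We must first separate the gauge directions.

Let $Z\subset B^N$ be the kernel of $K$. The form defined by $K$ descends to the torsion-free module $P=B^N/Z$. By (F1), the double dual of $P$ is free of rank $r$. By (F2), the values of the form on the double dual lie in every localization of $B$ of height one, and hence in $B$. Therefore
\begin{equation}
K=G^\dagger K_1G\,,
\end{equation}
where $K_1$ is an $r\times r$ Hermitian matrix over $B$, and $G:B^N\to B^r$ has kernel $Z$ and is onto at every prime of height one.

The $r\times r$ minors of $K$ are $G_I^*\,(\det K_1)\,G_J$, where the $G_I$ are the maximal minors of $G$. Let $g_k(b)$ be the greatest common divisor of the $G_I(ik,b)$. Up to a nonzero constant,
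\begin{equation}
b=\Delta_k(b)=g_k^*\,g_k\,\det K_1(ik,b)\,.
\end{equation}
Counting degrees, we find that $g_k$ is a nonzero constant and that $\det K_1(ik,b)$ is a nonzero multiple of $b$. This holds for all real $k\ne0$, so $\det K_1=cD$ with $c$ a unit of $\Am$.

A maximal ideal of $B$ containing all the $G_I$ would have height two. It would then contain some $a^2+k^2$, and $g_k$ could not be a nonzero constant. So the $G_I$ generate $B$, and $G$ is onto. Thus $Z$ is a direct summand, and it is free by (F1). It follows that $K$ is congruent over $B$ to $K_1\oplus0$, and the Proposition applies to $K_1$.

Conversely, $K_0\oplus0$ satisfies (\ref{spec}). A modewise redefinition is invertible over $\C[b]$ at each $k\ne0$, so it preserves (\ref{spec}). We arrive at our first result.

\medskip\noindent{\bf Theorem 1.} \emph{A quadratic Lagrangian has the FJ spectrum if and only if a modewise redefinition brings it to the form (\ref{L0}), with the remaining $N-r$ fields absent from the Lagrangian. The numbers $N,\sigma,p,q$ form a complete set of invariants under such redefinitions.}

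\medskip
The quantization of all these theories follows. On gauge-invariant quantities the Dirac bracket equals the Peierls bracket~\cite{Pe}, which is built from the retarded and advanced responses to a source. A redefinition $\Phi=S\Psi$ with $S$ and $S^{-1}$ local in time preserves these responses, and it commutes with time translations. We may therefore compute in the normal form. There the $\chi_i$ vanish, and the Fourier modes with $k\neq0$ obey
\begin{equation}
\{\tilde\phi(k,t),\tilde\phi(k',t)\}_D=\frac{i\sigma}{2k}\,\delta(k+k')\,,\qquad H=\sigma\int dx\,\phi'^2\,.
\end{equation}
The original fields are
\begin{equation}
\tilde\Phi(k,t)=s(k)\,\tilde\phi(k,t)+\text{pure gauge}\,,
\end{equation}
where $s(k)$ is the first column of $S(ik,0)$. For $\sigma=1$ we have the brackets and Hamiltonian found in~\cite{AB} for ${\cal L}_1$ and ${\cal L}_3$, and hence the same Fock space. For $\sigma=-1$ the energy has the opposite sign. So positivity of the energy is the only further condition needed for quantum equivalence with the FJ theory.

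\section{Theories with the FJ determinant}

Theorem 1 ignores the modes with $k=0$ and allows redefinitions that are not local in space. We now ask for strictly local equivalence.

A local redefinition has a constant determinant. Adding an auxiliary field, that is, a term $\pm\frac12\chi^2$, changes $\det K$ at most by a sign. A necessary condition for reaching (\ref{L0}) by these operations is therefore
\begin{equation}
\det K=c\,\partial_x(\partial_t-\partial_x)\,,\qquad c\in\R\,,\quad c\ne0\,.
\label{FJdet}
\end{equation}
Assume this condition. The Proposition gives a quasi-local congruence with $K_0$. This congruence is regular at $a=b=0$, so $p$ and $q$ count the positive and negative eigenvalues of the mass matrix $K(0,0)$. For $N=1$ a rescaling gives $K_0$. For $pq\ne0$ the Proposition gives a local congruence. In the remaining case exactly one of $p,q$ vanishes, and one auxiliary field of the missing sign makes $pq\ne0$. This proves our second result.

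\medskip\noindent{\bf Theorem 2.} \emph{A quadratic Lagrangian can be brought to the form (\ref{L0}) by adding auxiliary fields and making a local redefinition if and only if (\ref{FJdet}) holds. One added field always suffices. None is needed if $N=1$, if the mass matrix has eigenvalues of both signs, or if quasi-local redefinitions are allowed.}

\medskip
A local equivalence is an identity between off-shell actions. It holds on the line and on the circle, and it includes the modes with $k=0$.

As an application, consider the linear-constraint theories with any number of multipliers,
\begin{equation}
{\cal L}=\tfrac12\bigl(\dot\phi^2-\phi'^2\bigr)+\lambda^TU\bigl(\dot\phi-\phi'\bigr)+\tfrac12\lambda^TQ\lambda\,,
\end{equation}
where the column $U$ and the Hermitian matrix $Q$ are arbitrary polynomials in the derivatives. Expanding the determinant, we find that (\ref{FJdet}) holds exactly when
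\begin{equation}
b\,U^\dagger({\rm adj}\,Q)\,U-(2a+b)\det Q=c\,a\,.
\end{equation}
The theory ${\cal L}_3$ is the solution $U=Q=1$.

\medskip
It remains to study local equivalence, with no field added, when $pq=0$ and $N\ge2$. Fix $\sigma,p,q$, put $B=\R[a,b]$, and use the lattice $M=SB^N$ given by (\ref{generic}). Two kinetic matrices are locally congruent exactly when their lattices are related by an isometry of $K_0$ over $F[b]$.

These isometries are easily found. In the norm $\sigma Dv_0^*v_0\pm\sum_{i\ge1}v_i^*v_i$, the first term has odd degree in $b$ unless $v_0=0$. The second has degree $2\max_i\deg v_i$, because a sum of nonzero terms $\gamma^*\gamma$ cannot vanish in $F$. So a vector of norm $\pm1$ has $v_0=0$ and all $v_i\in F$. An isometry must then preserve the summand $I_{p,q}$ and its orthogonal complement, and the group of isometries is
\begin{equation}
\Gamma=\bigl\{\gamma_0\oplus\gamma_1:\ \gamma_0\in F,\ \ \gamma_1\in GL_{N-1}(F),\ \ \gamma_0^*\gamma_0=1,\ \ \gamma_1^\dagger\gamma_1=1\bigr\}\,.
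\end{equation}

By (\ref{rigid}), $M$ is determined by its localizations at the primes of type III. At such a prime $K$ is invertible, so
\begin{equation}
M_{\pi^*}=\{v:\ h(M_\pi,v)\subset O_{\pi^*}\}\,.
\label{dual}
\end{equation}
It is thus enough to give $M_\pi$ for the primes whose roots have positive real part. Let ${\cal M}$ be the set of all families $(\Lambda_\pi)$, indexed by these primes, in which $\Lambda_\pi$ is the $O_\pi$-span of a basis of $\R(a,b)^N$ and equals $O_\pi^N$ for all but finitely many $\pi$.

Every such family occurs. Define $\Lambda_{\pi^*}$ by (\ref{dual}), and keep the localizations of $B^N$ at all other primes of height one. By (F2) and (F1) these are the localizations of a free module, which is a lattice. Its Gram matrix has entries in every localization of $B$ of height one, and its determinant is $D$ times a unit in each of them. Hence it is polynomial and satisfies (\ref{FJdet}). The local congruence classes therefore correspond to the orbits of $\Gamma$ on ${\cal M}$.

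Let us exhibit some of them. Take a length $\ell>0$ and a monic polynomial $\psi\in\R[b]$, and put
\begin{equation}
\pi=\tfrac12(1-\ell a)\,,\qquad\rho=\pi^*\pi\,,\qquad X=D\,\psi^*\psi\,.
\end{equation}
Let $K_0={\rm diag}(D,1)$ and
\begin{equation}
S=\begin{pmatrix}1&\psi\\-\pi D\psi^*&1-\pi X\end{pmatrix}\begin{pmatrix}1&0\\0&\pi^*/\pi\end{pmatrix}.
\label{Sex}
\end{equation}
Using $\pi+\pi^*=1$, we obtain the polynomial matrix
\begin{equation}
K_{\ell,\psi}=S^\dagger K_0S=\begin{pmatrix}D\,(1+\rho X)&\pi^*D\psi\,(1+\pi^*X)\\[2pt] \pi D\psi^*(1+\pi X)&1+\rho X^2\end{pmatrix}.
\label{exotic}
\end{equation}
The first factor in (\ref{Sex}) has determinant one, so $\det K_{\ell,\psi}=D$. All the other values of $\sigma,p,q$ with $pq=0$ and $N\geq2$ are reached by replacing $D$ with $\pm D$, adding a unit block and choosing an overall sign.

The lattice of (\ref{exotic}) equals $B^N$ away from $\pi$ and $\pi^*$, while
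\begin{equation}
M_\pi=O_\pi^N+O_\pi\,\pi^{-1}(\psi,1,0,\dots,0)^T\,.
\end{equation}
Since $\psi$ is a unit of $O_\pi$, the modules $M_\pi$ and $O_\pi^N$ have the same intersection with the axis of $e_0$, and also with its orthogonal complement. Suppose that $\gamma\in\Gamma$ maps $M$ to $B^N$ or to the lattice of some $K_{\ell',\psi'}$. Then $\gamma$ preserves both intersections, so $\gamma O_\pi^N=O_\pi^N$. As $M_\pi\ne O_\pi^N$, the image cannot be $B^N$, and we must have $\ell'=\ell$.

Modulo $\pi$, the matrix $\gamma$ is real, block diagonal and independent of $b$. It maps the line through $(\psi,1,0,\dots,0)$ in $\R(b)^N$ to the line through $(\psi',1,0,\dots,0)$. Hence $\psi'$ is a real multiple of $\psi$, and the two are equal because both are monic. This gives our last result.

\medskip\noindent{\bf Theorem 3.} \emph{Fix $\sigma,p,q$ with $N=p+q+1\ge2$, and consider the Lagrangians satisfying (\ref{FJdet}) up to local redefinitions. If $pq\ne0$, there is one class. If $pq=0$, the classes are in bijection with the orbits of $\Gamma$ on ${\cal M}$. In that case the theories (\ref{exotic}) are pairwise inequivalent, and none is equivalent to (\ref{L0}).}

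\medskip
So the extra field of Theorem 2 cannot be avoided, even for two fields. Taking $\psi$ of degree $n$ gives a family of inequivalent theories with $n+1$ real parameters. After the term $-\frac12\chi^2$ is added, each of the two-field theories (\ref{exotic}) becomes locally equivalent to ${\cal L}_3-\frac12\chi^2$.

\section{Conclusion}

The equivalence between the FJ theory and the improved linear-constraint theory extends to every quadratic Lagrangian with the FJ spectrum and positive energy. At nonzero momentum each of them is the FJ theory with auxiliary and pure-gauge fields, both classically and after quantization. Strictly local equivalence is decided by the determinant of the kinetic matrix and requires at most one more auxiliary field. This bound is sharp, and we have classified the theories for which it is attained.

The assumptions were a quadratic action, constant coefficients and finitely many noncompact fields. The results do not cover the nonlinear actions of Siegel and of Pasti, Sorokin and Tonin, the infinite tower of McClain, Wu and Yu, or the winding sectors of a compact boson.

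\begin{thebibliography}{99}

\bibitem{FJ} R. Floreanini and R. Jackiw, Phys. Rev. Lett. {\bf 59} (1987) 1873.

\bibitem{Sr} P. P. Srivastava, Phys. Rev. Lett. {\bf 63} (1989) 2791.

\bibitem{crit} K. Harada, Phys. Rev. Lett. {\bf 65} (1990) 267; H. O. Girotti, M. Gomes and V. O. Rivelles, Phys. Rev. D {\bf 45} (1992) R3329; E. M. C. Abreu and A. de Souza Dutra, \emph{New remarks on the linear constraint self-dual boson and Wess-Zumino terms}, hep-th/0103175.

\bibitem{AB} R. Amorim and J. Barcelos-Neto, \emph{On the equivalence among some chiral-boson theories}, hep-th/9505096. For the origin of ${\cal L}_3$ see the references given there, and also hep-th/9408038.

\bibitem{others} W. Siegel, Nucl. Phys. B {\bf 238} (1984) 307; B. McClain, Y.-S. Wu and F. Yu, Nucl. Phys. B {\bf 343} (1990) 689; P. Pasti, D. Sorokin and M. Tonin, Phys. Rev. D {\bf 55} (1997) 6292; A. Sen, J. Phys. A {\bf 53} (2020) 084002.

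\bibitem{comp} Y.-G. Miao and H. J. W. M\"uller-Kirsten, \emph{Self-duality of various chiral boson actions}, hep-th/9912066; L. Mezincescu and P. K. Townsend, \emph{On chiral bosons in 2D and 6D}, arXiv:2204.09336.

\bibitem{CS} A. S. Arvanitakis, L. T. Cole, O. Hul\'{\i}k, A. Sevrin and D. C. Thompson, Phys. Rev. D {\bf 107} (2023) 126024; K. Bering, S. Chakrabarti and O. Hul\'{\i}k, \emph{Chern--Simons origin of Sen's action and its non-Abelian generalisation}, arXiv:2612.29136.

\bibitem{Lam} T. Y. Lam, \emph{Serre's Problem on Projective Modules} (Springer, 2006), Ch.~VII.

\bibitem{Dj} D. \v{Z}. Djokovi\'c, J. Algebra {\bf 43} (1976) 359; D. \v{Z}. Djokovi\'c and F. Szechtman, math/0206104.

\bibitem{Oj} M. Ojanguren, \emph{Formes quadratiques sur les alg\`ebres de polyn\^omes}, C. R. Acad. Sci. Paris A {\bf 287} (1978) 695.

\bibitem{Pa} S. Parimala, Bull. Amer. Math. Soc. {\bf 82} (1976) 962; see also M.-A. Knus and M. Ojanguren, Proc. Amer. Math. Soc. {\bf 66} (1977) 223.

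\bibitem{Se} C. S. Seshadri, Proc. Natl. Acad. Sci. USA {\bf 44} (1958) 456.

\bibitem{Kn} M. Kneser, Arch. Math. {\bf 8} (1957) 241; M. Eichler, \emph{Quadratische Formen und orthogonale Gruppen} (Springer, 1952).

\bibitem{Bo} N. Bourbaki, \emph{Commutative Algebra}, Ch.~VII, \S4.

\bibitem{Pe} R. E. Peierls, Proc. R. Soc. Lond. A {\bf 214} (1952) 143; G. Barnich, M. Henneaux and C. Schomblond, Phys. Rev. D {\bf 44} (1991) R939.

\end{thebibliography}
\end{document}
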